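\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,fullpage}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{cor}{Corollary}
\newtheorem*{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\ch}{ch}
\renewcommand{\H}{\mathsf{H}}
\newcommand{\rH}{\overline{\mathsf{H}}}
\newcommand{\hH}{\widehat{\mathsf{H}}}
\newcommand{\tH}{\widetilde{\mathsf{H}}}
\newcommand{\hZ}{\widehat{Z}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\dd}{\mathscr{D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}

\begin{document}

\title{Centres and restricted quotients of rational Cherednik algebras in positive characteristic}
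\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when the centre of a rational Cherednik algebra at $t=1$ in characteristic $p$ is smooth. The result covers every prime, every pseudo-reflection group $W$ and every parameter. It completes the classification of Bellamy and Martino, which assumes that $p\nmid |W|$ and treats only generic parameters for $G_4$. For all groups without transvections, we identify the centre and the blocks with those at $t=0$, taken at the Artin--Schreier image of the parameter. When $p\nmid|W|$, and also for $G(m,1,n)$ with $p\nmid 2m$, we prove that the restricted algebra at $t=1$ is generically a matrix algebra over the restricted algebra at $t=0$. This gives new cases of a conjecture of Etingof and Rains.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{} Over a field of characteristic $p>0$, the rational Cherednik algebras of Etingof and Ginzburg \cite{EG} are finite over their centres at $t=1$ as well as at $t=0$; see \cite{BFG}, \cite{BrCh}, \cite{BaCh}. Bellamy and Martino \cite{BM} studied the case $t=1$ for groups of order prime to $p$. They computed the blocks of the restricted algebra for most of the groups $G(m,d,n)$, found the groups whose centre is generically smooth, and noted that the answers resemble those at $t=0$ in characteristic zero. This article has two aims. The first is to settle the smoothness question with no assumption on the prime or on the parameter. The second is to compare $t=1$ with $t=0$ directly, first for centres and blocks, and then for the restricted algebras themselves.

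\subsection{}\label{i:centre} We now state the results. Let $k$ be algebraically closed of characteristic $p>0$, let $V$ be an $n$-dimensional $k$-vector space, and let $W\subset GL(V)$ be a finite group. Let $\mc C$ be the space of parameters. For $a\in\mc C$, write $\H_{1,a}$ for the rational Cherednik algebra of $(V,W)$ at $t=1$, and $\H_{0,a}$ for that of the Frobenius twist $(V^{(1)},W)$ at $t=0$. The centre $Z_{t,a}$ of $\H_{t,a}$ contains
\[
P=k[V^{(1)}]^W\otimes k[(V^*)^{(1)}]^W .
\]
The restricted algebra is $\rH_{t,a}=\H_{t,a}/P_+\H_{t,a}$. Its simple modules $L_{t,a}(\lambda)$ are labelled by the set $\Irr W$ of simple $kW$-modules.

Call $W$ \emph{tame} if it contains no transvections; its order may still be divisible by $p$. For tame $W$ there are standard coordinates $\kappa_{H,j}$ on $\mc C$, recalled in \ref{ss:param}. The Artin--Schreier map $\wp:\mc C\to\mc C$ replaces each coordinate $\kappa$ by $\kappa^p-\kappa$.

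\begin{thm}
Let $W$ be tame and let $a\in\mc C$.
\begin{enumerate}
\item There is a canonical isomorphism $Z_{1,a}\cong Z_{0,\wp(a)}$ of graded $P$-algebras.
\item Under this isomorphism, $L_{1,a}(\lambda)$ and $L_{0,\wp(a)}(\lambda)$ have the same central character for each $\lambda\in\Irr W$. Hence the blocks of $\rH_{1,a}$ and of $\rH_{0,\wp(a)}$ define the same partition of $\Irr W$.
\end{enumerate}
\end{thm}

In other words, the blocks at $t=1$ are the Calogero--Moser families over $k$ at the parameter $\wp(a)$. This explains the expressions $\kappa^p-\kappa$ in \cite[Theorem 1.2]{BM}. For symmetric groups the Artin--Schreier map already appears in \cite{BFG}. The closest general result is due to Etingof and Varchenko \cite{EV}. They show that, for almost all $p$, the $p$-curvature of a Dunkl connection is isospectral to the Gaudin operators at the Artin--Schreier parameter, and they relate this to Cherednik algebras in \cite[\S4]{EV}. We therefore claim no priority for the theorem when $p$ is sufficiently large. The proof given here uses no shift operators and excludes no primes, which is what the results below require.

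\subsection{}\label{i:single} By \cite[Theorem 1.3]{BM}, smoothness of the centre can be read off from the blocks of the restricted algebras of all parabolic subgroups of $W$. We show that the proper parabolic subgroups are not needed.

\begin{thm}
Suppose that $p\nmid|W|$. Then $Z_{1,a}$ is smooth if and only if the blocks of $\rH_{1,a}$ are singletons.
\end{thm}

The case of $G(m,1,n)$ is noted in \cite[\S5]{BM}. The analogue over $\mathbb C$ at $t=0$ is a theorem of Bellamy, Schedler and Thiel \cite{BST}. Our proof does not use the classification of reflection groups.

\subsection{}\label{i:class} The next theorem strengthens the classification \cite[Theorem 1.4]{BM}. In it, $\kappa$ is the coordinate attached to the transpositions. The $\kappa_i$ are the coordinates attached to the diagonal reflections of $G(m,1,r)$, or to the reflections of $G_4$.

\begin{thm}
Let $W\subset GL(V)$ be any finite group generated by pseudo-reflections, transvections being allowed, and let $a\in\mc C$. Then $Z_{1,a}$ is smooth if and only if $p\nmid|W|$ and each irreducible factor of $W$, with its parameter, is one of the following:
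\begin{enumerate}
\item a cyclic group $G(m,1,1)$, with $\kappa_i-\kappa_j\notin\F_p$ for all $i\ne j$;
\item a symmetric group $S_r$, $r\ge3$, with $\kappa\notin\F_p$;
\item $G(m,1,r)$, $m,r\ge2$, with $\kappa\notin\F_p$ and $\kappa_i-\kappa_j+l\kappa\notin\F_p$ for all $i\neq j$ and all integers $l$ with $|l|<r$;
\item $G_4$, with $\kappa_i-\kappa_j\notin\F_p$ and $2\kappa_i-\kappa_j-\kappa_l\notin\F_p$ whenever $\{i,j,l\}=\{0,1,2\}$.
\end{enumerate}
\end{thm}

The new assertions are that the centre is always singular when $p$ divides $|W|$, and the exact condition for $G_4$. We take (2), (3) and the exclusion of the other groups of order prime to $p$ from \cite{BM}.

\subsection{}\label{i:matrix} Our last theorem goes beyond centres and blocks, and applies whether or not the centre is smooth. Let $T=k[V]/(x^p\mid x\in V^*)$, a graded $W$-module of dimension $p^n$. We place the linear functions on $V^{(1)}$ in degree $p$. The class of a graded $W$-module in the Grothendieck group is denoted by $\ch$.

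\begin{thm}
Suppose that $p\nmid|W|$, or that $W=G(m,1,n)$ acts on $k^n$ and $p\nmid 2m$. There is a Zariski open neighbourhood $U$ of $0$ in $\mc C$ such that, for each $a\in U$, there is an isomorphism of graded algebras
\[
\rH_{1,a}\cong\End_k(T)\otimes\rH_{0,\wp(a)},
\]
and $\ch L_{1,a}(\lambda)=\ch T\cdot\ch L_{0,\wp(a)}(\lambda)$ for all $\lambda\in\Irr W$.
\end{thm}

It was known that, for generic $a$, the dimension of $L_{1,a}(\lambda)$ is divisible by $p^n$ \cite[\S6]{BM} and its character is divisible by $\ch T$ \cite[\S3]{BaCh}. The theorem identifies the quotient.

For an application, let $S_n$ act on its reflection representation of dimension $n-1$. Let $h_t(q)$ be the Hilbert series, in the usual grading, of the simple graded quotient of the polynomial representation at $t\in\{0,1\}$ and generic parameter. Put $[p]_q=1+q+\dots+q^{p-1}$.

\begin{cor}
If $p\nmid 2n$ then $h_1(q)=[p]_q^{\,n-1}h_0(q^p)$. In particular, if $p$ is odd and divides $n-1$ then
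\[
h_1(q)=[p]_q^{\,n-1}\,[p]_{q^p}\,\bigl(1+(n-2)q^p+q^{2p}\bigr).
\]
\end{cor}

Etingof and Rains have conjectured formulas for $h_0$ and $h_1$, which are recorded by Cai and Kalinov \cite{CK}.\footnote{The formula for $h_1$ is printed in \cite{CK} with $[p]_{q^p}!$ in place of $[p]_{q^p}$. We read it in accordance with the relation $h_1(q)=[p]_q^{n-1}h_0(q^p)$, which is stated there directly after the conjecture.} For $p\mid n-1$, Cai and Kalinov prove the formula for $h_0$, and they prove the formula for $h_1$ when $p=2$. The corollary supplies the odd primes. It also reduces the conjecture to the case $t=0$ whenever $p\nmid 2n$.

\begin{rem}
We do not determine the set $U$ explicitly, and we do not compute the Calogero--Moser families of the exceptional groups over $k$.
\end{rem}

\subsection{} Section 2 fixes notation. Section 3 recalls the Dunkl embedding and describes the algebras locally over $V/W$. Theorem \ref{i:centre} is proved in Section 4 by reduction to rank one. Theorems \ref{i:single} and \ref{i:class} are proved in Section 5. In Section 6 we obtain Theorem \ref{i:matrix} by deforming a splitting of the Weyl algebra.

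\section{Basics}

\subsection{Groups and parameters}\label{ss:param}
An element $s\in W$ is a \emph{pseudo-reflection} if $s-1$ has rank one, and a \emph{transvection} if moreover $\det s=1$. Except in Theorem \ref{i:class}, we do not assume that $W$ is generated by pseudo-reflections. The letter $H$ denotes a reflecting hyperplane, $\alpha_H\in V^*$ an equation for it, and $W_H$ its pointwise stabiliser.

Let $R$ be $k$ or a polynomial ring over $k$. A \emph{parameter} over $R$ is a family $a=(a_H)$, where $a_H$ lies in the augmentation ideal of $RW_H$ and $wa_Hw^{-1}=a_{wH}$ for $w\in W$. Writing
\[
a_H=\sum_{1\ne s\in W_H}c_s(s-1)
\]
identifies parameters with class functions $c$ on the set of pseudo-reflections. The parameters over $k$ form the vector space $\mc C$, and there is a tautological parameter over $k[\mc C]$.

Suppose that $W$ is tame. Then $\det$ embeds $W_H$ in $k^\times$. So $W_H$ is cyclic of order $m_H$ prime to $p$, and $V=H\oplus\ell_H$ for a $W_H$-stable line $\ell_H$. Let $e_{H,j}\in kW_H$ be the idempotent of the character $\det^j$. We put
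\[
a_H=m_H\sum_{j\in\Z/m_H}\kappa_{H,j}\,e_{H,j},\qquad \wp(a)_H=a_H^p-a_H .
\]
Thus $\kappa_{H,0}=0$, and $\wp(a)$ has coordinates $\kappa_{H,j}^p-\kappa_{H,j}$. In Theorem \ref{i:class}, $\kappa$ is $\kappa_{H,1}$ for the hyperplane of a transposition. Groups of order prime to $p$ are tame, and so is $G(m,d,n)\subset GL_n(k)$ when $p\nmid2m$.

\subsection{Frobenius twists}
Put $V_1=V$ and $V_0=V^{(1)}$. We identify $k[V_0]$ with the subalgebra of $p$th powers in $k[V]$, and we identify the prime ideals of these two rings. For $y\in V$, the vector $y^{(1)}\in V_0$ is defined by $\langle x^p,y^{(1)}\rangle=\langle x,y\rangle^p$. Let $K_t=k(V_t)$.

Let $\dd=k\langle x_1,\dots,x_n,\partial_1,\dots,\partial_n\rangle$ be the Weyl algebra of $V$. It is Azumaya over its centre
\[
S=k[x_1^p,\dots,x_n^p,\partial_1^p,\dots,\partial_n^p]=k[V_0\times V_0^*],
\]
and $\dd/S_+\dd=\End_k(T)$.

\subsection{Algebras finite over their centres}\label{ss:facts}
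Let $\mathsf A$ be a $k$-algebra that is a finite module over an affine central subalgebra $C$. We use two standard facts.
\begin{enumerate}
\item (M\"uller's theorem, \cite[III.9.2]{BG}.) Let $\mf m$ be a maximal ideal of $C$. Two simple $\mathsf A/\mf m\mathsf A$-modules lie in the same block if and only if $Z(\mathsf A)$ acts on them by the same character.
\item (\cite[III.1.6, III.1.7]{BG}.) If $\mathsf A$ is prime, its Azumaya locus is open in $\Spec Z(\mathsf A)$. A maximal ideal lies in this locus if and only if it annihilates a simple module whose dimension is the P.I. degree of $\mathsf A$.
\end{enumerate}

\section{Rational Cherednik algebras}

\subsection{}\label{ss:def}
Let $t\in\{0,1\}$ and let $a$ be a parameter over $R$. The $R$-algebra $\H_{t,a}=\H_{t,a}(W)$ is generated by $W$, $V_t^*$ and $V_t$. The group acts on $V_t^*$ and $V_t$ by conjugation, and the other relations are
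\[
[x,x']=0,\qquad[y,y']=0,\qquad[y,x]=t\langle x,y\rangle+\sum_sc_s\langle sx-x,y\rangle s
\]
for $x,x'\in V_t^*$ and $y,y'\in V_t$. The PBW theorem holds in all characteristics \cite[Theorem 2.1]{Gr}:
\[
\H_{t,a}=R\otimes k[V_t]\otimes kW\otimes k[V_t^*].
\]
We grade these algebras by giving $V^*$, $V$, $V_0^*$, $V_0$ the degrees $1$, $-1$, $p$, $-p$.

The substitution $y\mapsto-y$ identifies $\H_{t,a}$ with the algebra attached to $(V^*,W)$ and the function $s\mapsto -c_s/\det_{V_t}(s)$. We refer to this as the \emph{symmetry} between $V$ and $V^*$.

\subsection{The Dunkl embedding}\label{ss:dunkl}
Write $K_0\dd$ and $K_0S$ for the localisations of $\dd$ and $S$ at the non-zero elements of $k[V_0]$. Set
\[
Q_1(W)=R\otimes K_0\dd\rtimes W,\qquad Q_0(W)=R\otimes K_0S\rtimes W\ \subset\ Q_1(W).
\]
Since $W$ acts faithfully on $K_0$, these two algebras have the same centre, namely $R\otimes(K_0S)^W$. We regard $\H_{1,a}$ and $\H_{0,b}$ as subalgebras of $Q_1(W)$ and $Q_0(W)$ through the Dunkl embeddings
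\[
y\mapsto D_y=\partial_y+\sum_H\frac{\alpha_H(y)}{\alpha_H}a_H,\qquad
y^{(1)}\mapsto D'_y=\partial_y^p+\sum_H\frac{\alpha_H(y)^p}{\alpha_H^p}b_H ;
\]
see \cite{EG} and \cite[\S2.3]{BaCh}. Clearly $k[V_0]^W$ is central in $\H_{t,a}$, so $P$ is central by symmetry. The algebra $Q_t(W)$ is obtained from $\H_{t,a}$ by inverting the non-zero elements of $k[V_0]^W$. Hence $\H_{t,a}$ is prime of P.I. degree $p^{tn}|W|$, and
\begin{equation}\label{eq:centre}
Z_{t,a}=\H_{t,a}\cap\bigl(R\otimes(K_0S)^W\bigr).
\end{equation}

\subsection{Verma modules}
Let $R=k$ and $\lambda\in\Irr W$. The Verma module $\Delta_{t,a}(\lambda)=k[V_t]\otimes\lambda$ is induced from $\lambda$, placed in degree zero and annihilated by $V_t$. It has a unique simple graded quotient $L_{t,a}(\lambda)$. These quotients are exactly the simple $\rH_{t,a}$-modules; see \cite[\S2]{BaCh} and \cite[\S3]{BM}.

\subsection{Localisation}\label{ss:local}
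Let $\mf p$ be a prime ideal of $k[V]$, and let $G\subset W$ be the pointwise stabiliser of its zero set. The reflecting hyperplanes of $G$ are the $H$ with $\alpha_H\in\mf p$. Fix $t$ and a parameter, which we drop from the notation. By restricting the parameter we obtain an algebra $\H_t(G)\subset Q_t(G)\subset Q_t(W)$, embedded by its own Dunkl operators, with centre $Z_t(G)$.

Put $\mc O_t=k[V_t]_{\mf p}$ and $A=\mc O_0^G$. Then $A$ is a local ring of $V_0/G$, and $\mc O_t=A\,k[V_t]$. By \cite[V, Proposition 2.2]{SGA}, $A$ is a localisation of an \'etale $k[V_0]^W$-algebra. The algebra
\[
\B_t=\mc O_t\H_t(G)=A\,\H_t(G)
\]
is a central localisation of $\H_t(G)$, and its centre is $A\,Z_t(G)$. The next lemma is an uncompleted form of the isomorphism of Bezrukavnikov and Etingof \cite[Theorem 3.2]{BE}. We prove it because we need to know its effect on centres.

\begin{lem}
Take tensor products with $A$ over $k[V_0]^W$.
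\begin{enumerate}
\item In $Q_t(W)$ we have $\mc O_t\H_t(W)=\bigoplus_{w\in G\backslash W}\B_tw$.
\item There is an idempotent $\mathbf f\in A\otimes k[V_0]$, independent of $t$, which is full in $A\otimes\H_t(W)$ and for which multiplication $u\otimes h\mapsto uh$ gives an algebra isomorphism $\mathbf f(A\otimes\H_t(W))\mathbf f\cong\B_t$.
\item Multiplication gives an isomorphism $A\otimes Z_t(W)\cong A\,Z_t(G)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Call the right-hand side $N$. It is a left $\B_t$-module, stable under right multiplication by $W$ and by $k[V_t]$. A Dunkl operator for $W$ differs from the corresponding one for $G$ by an element of $R\otimes\mc O_tW$, so it lies in $N$. As $W$ normalises the space of Dunkl operators, $N$ is stable under right multiplication by them too. Thus $\mc O_t\H_t(W)\subset N$. By the PBW theorem, both sides have $R\otimes\mc O_t$-bases consisting of monomials in Dunkl operators multiplied by elements of $W$. The two bases have the same principal symbols, so equality follows by induction on the order.

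(2) Choose representatives $w$ for $G\backslash W$, including $1$, and consider
\[
A\otimes k[V_t]\longrightarrow\prod_w\mc O_t,\qquad u\otimes f\mapsto (u\,w(f))_w .
\]
By Galois theory this map induces an isomorphism of total rings of fractions. The source is normal and the target is finite over it, so the map is an isomorphism. Let $\mathbf f=\sum u_i\otimes f_i$ be the idempotent of the factor $w=1$ for $t=0$; it plays the same role for $t=1$. Thus, for $w\in W$,
\begin{equation}\label{eq:f}
\sum u_i\,w(f_i)=1\ \text{ if }w\in G,\qquad \sum u_i\,w(f_i)=0\ \text{ otherwise}.
\end{equation}
The idempotents of the other factors are $W$-conjugate to $\mathbf f$, so $\mathbf f$ is full.

Multiplication identifies $\mathbf f(A\otimes\H_t(W))=\mc O_t\otimes_{k[V_t]}\H_t(W)$ with $N$. The right action of $u\otimes h$ becomes $\nu\mapsto u\nu h$. Since $A$ is central in $\B_t$, equation \eqref{eq:f} shows that $\mathbf f$ acts on $N$ as the projection onto the summand $\B_t$. The resulting bijection $\mathbf f(A\otimes\H_t(W))\mathbf f\to\B_t$ is multiplicative, again because $A$ is central in $\B_t$.

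(3) Take centres in (2), using that $A$ is flat over $k[V_0]^W$.
\end{proof}

\section{Centres and blocks}

In this section $W$ is tame.

\subsection{Rank one}\label{ss:rankone}
Let $n=1$, so that $W$ is cyclic of order $m$ prime to $p$ and $a=m\sum\kappa_je_j\in RW$. Put $\theta=x\partial$ and $\Theta=\theta^p-\theta=x^p\partial^p$. The Dunkl operators of $\H_{1,a}$ and $\H_{0,\wp(a)}$ are
\[
D=x^{-1}(\theta+a),\qquad D'=x^{-p}(\Theta+\wp(a)).
\]
Conjugation by $x$ sends $\theta$ to $\theta-1$. It restricts to an automorphism $\sigma$ of $RW$ which permutes the $e_j$ cyclically. By induction on $r$,
\begin{equation}\label{eq:powers}
x^rD^r=\prod_{i=0}^{r-1}\bigl(\theta-i+\sigma^i(a)\bigr),\qquad
x^{pr}(D')^r=\prod_{i=0}^{r-1}\bigl(\Theta+\sigma^{pi}(\wp(a))\bigr).
\end{equation}
In particular, for $r\ge0$ the components of $\H_{1,a}$ of degrees $r$ and $-r$ are $x^rR[\theta]W$ and $R[\theta]W D^r$. The same holds for $\H_{0,\wp(a)}$ in degrees $\pm pr$, with $x^p,\Theta,D'$ in place of $x,\theta,D$.

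\begin{lem}
We have $D^{pm}=(D')^m$. Both $Z_{1,a}$ and $Z_{0,\wp(a)}$ are generated over $R$ by $X=x^{pm}$, $Y=D^{pm}$ and $\Theta$, subject to the single relation
\[
XY=\prod_{j\in\Z/m}\bigl(\Theta+m(\kappa_j^p-\kappa_j)\bigr).
\]
\end{lem}

\begin{proof}
The Chinese remainder theorem and the identity $\prod_{i\in\F_p}(u-i)=u^p-u$ give
\[
x^{pm}D^{pm}=\prod_{j\in\Z/m}\ \prod_{i\in\F_p}\bigl(\theta+\sigma^j(a)-i\bigr)=\prod_{j\in\Z/m}\bigl(\Theta+\sigma^j(\wp(a))\bigr)=x^{pm}(D')^m.
\]
This proves the first claim and the relation. By \eqref{eq:centre}, the elements $X,Y,\Theta$ are central in both algebras.

Conversely, \eqref{eq:centre} shows that a homogeneous central element $z$ of either algebra has the form $X^rf(\Theta)$ with $r\in\Z$. If $r<0$, then $z=gY^{-r}$ with $g$ an element of degree zero in the algebra. As $Y$ is a central non-zero-divisor, $g$ is central, and so $g\in R[\Theta]$. Hence the centre is the free $R[\Theta]$-module with basis $1,X,X^2,\dots,Y,Y^2,\dots$.
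\end{proof}

\subsection{The centre}\label{ss:centre}
The following is a precise form of Theorem \ref{i:centre}(1).

\begin{thm}
For any parameter $a$ over $R$, the subalgebras $Z_{1,a}$ and $Z_{0,\wp(a)}$ of $R\otimes(K_0S)^W$ are equal. The two embeddings of $P$ in this algebra coincide.
\end{thm}

\begin{proof}
Write $\H_1=\H_{1,a}$ and $\H_0=\H_{0,\wp(a)}$. The free $k[V_t]$-module $\H_t(W)$ is the intersection of its localisations $\mc O_t\H_t(W)$ at the primes $\mf p$ of height one. Let $z\in R\otimes(K_0S)^W$. Then $z$ is a central element of each $Q_t(G)$. By Lemma \ref{ss:local}(1), $z$ lies in $\mc O_t\H_t(W)$ if and only if it lies in $\B_t$, that is, in $A\,Z_t(G)$. By \eqref{eq:centre}, it is therefore enough to prove that $Z_1(G)=Z_0(G)$ for each $\mf p$ of height one.

For such a prime, $G$ is either trivial or some $W_H$. In the first case both centres are $R\otimes S$. In the second, $\H_1(G)$ is the tensor product of the Weyl algebra of $H$ and the rank one algebra of $\ell_H$. Likewise $\H_0(G)$ is the tensor product of the centre of that Weyl algebra and the rank one algebra at $t=0$. Lemma \ref{ss:rankone} gives the equality.

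The two embeddings of $k[V_0]^W$ clearly agree. Let $f\in(\Sym^dV)^W$, and let $f^{(1)}\in(\Sym^dV_0)^W$ be its twist. The element $f^{(1)}(D')$ is central in $\H_0$, so it belongs to $\H_1$. It has order $pd$ and degree $-pd$. A PBW monomial $x^IwD^J$ with $|J|\le pd$ and degree $-pd$ must have $I=0$ and $|J|=pd$. So an element of $\H_1$ of this order and degree is determined by its principal symbol. Comparing symbols gives $f^{(1)}(D')=f(D)^p$.
\end{proof}

\subsection{Blocks}\label{ss:blocks}
It remains to match the labels of the simple modules. We do so by comparing terms of lowest order in the parameter. A similar device is used in the proof of \cite[Theorem 3.3]{EV}.

\begin{proof}[Proof of Theorem \ref{i:centre}(2)]
Let $\mathbf Z$ be the centre of the algebra at $t=0$ with the tautological parameter $b$ over $k[\mc C]$. Besides the degree, $\mathbf Z$ has a grading by \emph{weight}. Here the $\partial_i^p$ and the linear functions on $\mc C$ have weight one, and $K_0$ has weight zero. Elements of non-zero degree act by zero on the simple graded modules. So let $z\in\mathbf Z$ have degree zero and weight $d$. We view it as a homogeneous polynomial $z(\partial^p,b)$ of degree $d$ with coefficients in $K_0$.

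For $b\in\mc C$, the specialisation of $z$ at $b$ acts on $\Delta_{0,b}(\lambda)$ by a scalar $\omega_\lambda(z)(b)$. By Theorem \ref{ss:centre}, its specialisation at $\wp(a)$ acts on $\Delta_{1,a}(\lambda)$ by a scalar $\omega'_\lambda(z)(a)$. We compute these scalars on the $Q_t(W)$-modules $K_t\otimes\lambda$. Put
\[
\Gamma_y(b)=\sum_H\frac{\alpha_H(y)^p}{\alpha_H^p}\otimes b_H,\qquad
\nabla_y(a)=\partial_y\otimes1-\sum_H\frac{\alpha_H(y)}{\alpha_H}\otimes a_H.
\]
The Dunkl operators annihilate $1\otimes\lambda$. Hence $\partial_y^p$ acts by $-\Gamma_y(b)$ when $t=0$, and by $\nabla_y(a)^p$ when $t=1$. It follows that
\[
\omega_\lambda(z)(b)=z(-\Gamma(b),b),\qquad\omega'_\lambda(z)(a)=z(\nabla(a)^p,\wp(a)).
\]
Both are polynomial functions on $\mc C$, and the first is homogeneous of degree $d$.

On $K_1$ we have $\partial_y^p=0$. In characteristic $p$ we also have $\sum_{i=0}^{p-1}\partial_y^i\,f\,\partial_y^{p-1-i}=(\operatorname{ad}\partial_y)^{p-1}(f)$, and Wilson's theorem gives $\partial_y^{p-1}(\alpha_H(y)/\alpha_H)=-\alpha_H(y)^p/\alpha_H^p$. Thus $\nabla_y(a)^p$ equals $\Gamma_y(a)$ up to terms of degree at least two in $a$. Up to such terms $\wp(a)$ equals $-a$. Therefore
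\begin{equation}\label{eq:lowest}
\omega'_\lambda(z)(a)=\omega_\lambda(z)(-a)+(\text{terms of degree}>d).
\end{equation}

Fix $\lambda$. For $\mu\in\Irr W$, let $\mc C_\mu$ be the closed set of those $a$ such that $\omega'_\lambda(z)(a)=\omega_\mu(z)(\wp(a))$ for all $z$ as above. For each $a$, the central character of $L_{1,a}(\lambda)$ is a character of $Z_{0,\wp(a)}$ vanishing on $P_+$. It is therefore the central character of some $L_{0,\wp(a)}(\nu)$, and then $a\in\mc C_\nu$. Since $\mc C$ is irreducible, $\mc C_\mu=\mc C$ for some $\mu$. Comparing terms of degree $d$ by means of \eqref{eq:lowest}, we find that $\omega_\mu(z)=\omega_\lambda(z)$ for all $z$. Hence $\mc C_\lambda=\mc C$.

Now fix $a$, and take $\nu$ as above. We have shown that $\mathbf Z$ acts by the same character on $L_{0,\wp(a)}(\lambda)$ and $L_{0,\wp(a)}(\nu)$. By \ref{ss:facts}(1), applied to the algebra over $k[\mc C]$, these modules lie in one block of $\rH_{0,\wp(a)}$. So they have the same $Z_{0,\wp(a)}$-character, which is that of $L_{1,a}(\lambda)$. The statement about blocks follows from \ref{ss:facts}(1).
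\end{proof}

\section{Smoothness of centres}

In this section $R=k$.

\subsection{The modular case}\label{ss:modular}
Here $W$ may contain transvections. For odd $p\nmid|W|$ and $t=1$, the first conclusion below is due to Brown and Changtong \cite{BrCh}. The usual purity argument works in general.

\begin{prop}
Let $t\in\{0,1\}$. If $Z_{t,a}$ is smooth, then $\H_{t,a}$ is an Azumaya algebra and $p\nmid|W|$.
\end{prop}

\begin{proof}
Write $\H=\H_{t,a}$ and $Z=Z_{t,a}$. Choose graded Noether normalisations of the two tensor factors of $P$. By the PBW theorem, $\H$ is free of finite rank over their tensor product. So $\H$ is a maximal Cohen--Macaulay $Z$-module, and it is projective because $Z$ is regular.

Choose $0\neq\delta\in k[V_0]^W$ vanishing at every point with non-trivial stabiliser. Then $\H[\delta^{-1}]$ is $\dd[\delta^{-1}]\rtimes W$ or $S[\delta^{-1}]\rtimes W$. This is Azumaya, since $W$ acts freely on $\Spec S[\delta^{-1}]$. By symmetry, $\H$ also becomes Azumaya on inverting some $0\neq\delta^*\in k[V_0^*]^W$. As $Z$ is finite over $P$, the locus $\delta=\delta^*=0$ has codimension at least two in $\Spec Z$. Thus $\H\otimes_Z\H^{\mathrm{op}}\to\End_Z(\H)$ is a map of projective modules of equal rank whose determinant vanishes on no divisor. It is an isomorphism, so $\H$ is Azumaya.

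An Azumaya algebra over a smooth algebra has finite global dimension. So the polynomial representation $k[V_t]$ has a finite projective resolution over $\H$. Since $\H$ is free over $kW$, this is also a projective resolution over $kW$. The constants form a $kW$-direct summand of $k[V_t]$, so the trivial $kW$-module has finite projective dimension. As $kW$ is self-injective, the trivial module is projective. Hence $p\nmid|W|$.
\end{proof}

\subsection{The singular locus}\label{ss:sing}
The inclusion of $P$ defines a finite morphism
\[
(\pi_1,\pi_2):\Spec Z_{0,b}\to V_0/W\times V_0^*/W.
\]

\begin{lem}
Suppose that $p\nmid|W|$. If the singular locus $\Sigma$ of $\Spec Z_{0,b}$ is non-empty, then it contains a point lying over $(0,0)$.
\end{lem}

\begin{proof}
Let $v\in V_0$ be a closed point with stabiliser $G$. By Lemma \ref{ss:local}(3), and because smoothness is \'etale local, the part of $\Sigma$ over the image of $v$ is isomorphic to the corresponding part of the singular locus of $\Spec Z_{0,b}(G)$. A $G$-stable complement to $V_0^G$ gives a decomposition
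\[
\Spec Z_{0,b}(G)=V_0^G\times(V_0^G)^*\times X_G.
\]
So this part of $\Sigma$ has the form $(V_0^G)^*\times\Sigma_G$, where $\Sigma_G$ depends only on $G$.

Let $d_i=\dim\overline{\pi_i(\Sigma)}$. There are finitely many stabilisers, so one of them satisfies $\Sigma_G\ne\emptyset$ and $\dim V_0^G\ge d_1$. The points with stabiliser exactly $G$ are open and dense in $V_0^G$. Hence $\dim\Sigma\ge2\dim V_0^G\ge2d_1$. By symmetry $\dim\Sigma\ge2d_2$, and so $\dim\Sigma\ge d_1+d_2$.

Let $\Sigma'$ be an irreducible component of $\Sigma$ of maximal dimension. The finite morphism
\[
\Sigma'\to\overline{\pi_1(\Sigma')}\times\overline{\pi_2(\Sigma')}
\]
has irreducible target of dimension at most $\dim\Sigma'$, so it is surjective. The component $\Sigma'$ is stable under the $k^\times$-action defined by the grading. Each factor of the target is therefore a closed cone and contains $0$.
\end{proof}

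\begin{proof}[Proof of Theorem \ref{i:single}]
By Theorem \ref{i:centre} we may replace $\H_{1,a}$ by $\H=\H_{0,\wp(a)}$. Let $Z$ be its centre. If $Z$ is smooth, then $\H$ is Azumaya by Proposition \ref{ss:modular}. It has one simple module for each central character, so the blocks are singletons.

Suppose that the blocks are singletons, and let $\mf m\supset P_+$ be a maximal ideal of $Z$. By \ref{ss:facts}(1), $\H_{\mf m}$ has only one simple module. So the non-zero idempotent $e=|W|^{-1}\sum_w w$ is full in $\H_{\mf m}$. The algebra $e\H_{\mf m}e$ is commutative, because $eQ_0(W)e\cong(K_0S)^W$. Hence $\H_{\mf m}$ is Morita equivalent to its centre $Z_{\mf m}$. Now $\H$ has finite global dimension, being a filtered deformation of $S\rtimes W$. Therefore $Z_{\mf m}$ is regular. By the lemma, $Z$ is smooth.
\end{proof}

\subsection{The group $G_4$}\label{ss:G4}
Let $W=G_4$ and $p\ge5$. There are four reflecting hyperplanes. They form one orbit and have $m_H=3$. The simple modules are the characters $\chi_i=\det^i$ for $i\in\Z/3$, three modules $\rho_{ij}=\rho_{ji}$ of dimension two with $\rho_{ij}|_{W_H}=\chi_i+\chi_j$ for $i\ne j$, and a module $\tau$ with $\tau|_{W_H}=\chi_0+\chi_1+\chi_2$. The symmetric square of each $\rho_{ij}$ is $\tau$.

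\begin{prop}
The algebra $Z_{1,a}$ is smooth if and only if condition (4) of Theorem \ref{i:class} holds.
\end{prop}

The use of the Euler element to prove sufficiency comes from \cite{BM}, where it is credited to Thiel. For the Calogero--Moser spaces of $G_4$ over $\mathbb C$, see \cite{BT}.

\begin{proof}
Put $b=\wp(a)$ and $\beta_i=\kappa_i^p-\kappa_i$. The condition says that the quantities $\beta_i-\beta_j$ and $2\beta_i-\beta_j-\beta_l$ are all non-zero. By Theorem \ref{i:centre} we may work with $\H_{0,b}$. Let $X_1,X_2$ and $Y_1,Y_2$ be dual bases of $V_0^*$ and $V_0$. The Euler element $\sum X_rY_r-\sum_Hb_H$ is central by \eqref{eq:centre}. It acts on $\Delta_{0,b}(\lambda)$ by $-\nu_\lambda$, where $\nu_\lambda$ is the scalar by which $\sum_Hb_H$ acts on $\lambda$. Taking traces gives
\[
\nu_{\chi_i}=12\beta_i,\qquad\nu_{\rho_{ij}}=6(\beta_i+\beta_j),\qquad\nu_\tau=4(\beta_0+\beta_1+\beta_2).
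\]
The difference of any two of these seven scalars is a non-zero multiple of one of the quantities above. So if the condition holds, the blocks are singletons, and Theorem \ref{i:single} shows that the centre is smooth.

For the converse, note that any $u$ in the $\mu$-isotypic component of $\Delta_{0,b}(\chi_i)$ satisfies
\begin{equation}\label{eq:euler}
X_1Y_1u+X_2Y_2u=(\nu_\mu-\nu_{\chi_i})u.
\end{equation}
Suppose that $\beta_i=\beta_j$. After exchanging $i$ and $j$ if necessary, $V_0^*\otimes\chi_i=\rho_{ij}$. For $u$ in this subspace, the right-hand side of \eqref{eq:euler} vanishes and the $Y_ru$ have degree zero. So $Y_1u=Y_2u=0$, and $\dim L_{0,b}(\chi_i)=1$.

Suppose instead that $2\beta_i=\beta_j+\beta_l$. Then the right-hand side of \eqref{eq:euler} vanishes on $\Sym^2V_0^*\otimes\chi_i=\tau$. The equivariant map $u\mapsto\sum X_r\otimes Y_ru$ therefore sends $\tau$ to the kernel of the multiplication map $V_0^*\otimes V_0^*\otimes\chi_i\to\Sym^2V_0^*\otimes\chi_i$. This kernel has dimension one, so the map is zero. Thus $V_0$ annihilates $\Sym^2V_0^*\otimes\chi_i$, and $\dim L_{0,b}(\chi_i)\le3$.

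In both cases $\H_{0,b}$ has a simple module of dimension less than $24$, so it is not Azumaya. Its centre is singular by Proposition \ref{ss:modular}.
\end{proof}

\subsection{The classification}
We use the following two results of Bellamy and Martino, in which $p\nmid|W|$ and $W$ is an irreducible pseudo-reflection group of rank at least two.
\begin{itemize}
\item If $W$ is not $S_r$, $G(m,1,r)$ or $G_4$, then $Z_{1,a}$ is singular for all $a$ \cite[Theorem 1.4]{BM}.
\item If $W$ is $S_r$ or $G(m,1,r)$, then $Z_{1,a}$ is smooth exactly when condition (2), respectively (3), of Theorem \ref{i:class} holds \cite[Corollary 1.3]{BM}.
\end{itemize}
The parameters called $\kappa$ and $a_i$ in \cite{BM} are our $-\kappa$ and $-\kappa_i$.

\begin{proof}[Proof of Theorem \ref{i:class}]
By Proposition \ref{ss:modular} we may assume that $p\nmid|W|$. Then $V$ is the direct sum of $V^W$ and the reflection representations of the irreducible factors of $W$. Accordingly, $Z_{1,a}$ is the tensor product of a polynomial ring and the centres attached to the factors. It is smooth if and only if each of these centres is smooth.

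For a factor of rank one, the surface in Lemma \ref{ss:rankone} is smooth exactly when the $\kappa_j^p-\kappa_j$ are distinct. This is condition (1). The other factors are covered by the two results just quoted and by Proposition \ref{ss:G4}.
\end{proof}

\section{Deformations}

In this section we prove Theorem \ref{i:matrix}, and $W$ satisfies its hypothesis. At $a=0$ the theorem comes from an equivariant splitting of the Weyl algebra on the formal neighbourhood of the origin. Such splittings are used by Bezrukavnikov and Kaledin \cite{BK}. We deform the splitting module, identify the deformation in codimension two, and finish with a cohomology vanishing argument. The last step is in the spirit of the deformation of Procesi bundles in \cite{Lo}.

\subsection{Completions}\label{ss:modules}
Let $R=k[\mc C]$, let $a$ be the tautological parameter, and let $I\subset R$ be the ideal of $0$. Write $\H_1=\H_{1,a}$ and $\H_0=\H_{0,\wp(a)}$. By Theorem \ref{ss:centre} they have a common centre $Z$. A hat denotes completion at the maximal ideal of $R\otimes P$ generated by $I$ and $P_+$. Then $\hH_t$ is flat over $R$ and has centre $\hZ$, and
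\[
\hH_0/I\hH_0=\hS\rtimes W,\qquad\hH_1/I\hH_1=\widehat\dd\rtimes W.
\]
Here $\hS$ is a power series ring in $2n$ variables. The grading gives an action of $k^\times$ on all these algebras.

\begin{lem}
There is a $k^\times$-invariant idempotent $\varepsilon\in\hH_1$ which commutes with $W$, whose image $\bar\varepsilon$ modulo $I$ lies in $\widehat\dd$, and for which there is a $W\times k^\times$-equivariant isomorphism of $\hS$-modules $\widehat\dd\bar\varepsilon\cong T\otimes\hS$.
\end{lem}

\begin{proof}
The operator $\prod_i(1-(x_i\partial_i)^{p-1})$ acts on $T$ as the projection $\varepsilon_0$ onto the part of degree zero. We first find $g\in\H_1$ of degree zero, commuting with $W$, whose image modulo $I$ lies in $\dd$ and acts on $T$ as $\varepsilon_0$. If $p\nmid|W|$, take the average of the $W$-conjugates of $\prod_i(1-(x_iy_i)^{p-1})$.

For $G(m,1,n)$, let $g_1,\dots,g_n$ be the standard generators of the diagonal subgroup, and let $c$ be the value of the parameter on the transpositions $s_{ij}$. The Dunkl--Opdam elements
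\[
z_i=x_iy_i-c\sum_{j>i}\sum_{l=0}^{m-1}s_{ij}g_i^lg_j^{-l}
\]
commute with each other and with the $g_j$; see \cite{DO}, \cite{Gr}. These are identities over the ring of cyclotomic integers, so they remain valid when $p\le n$. The transposition $s=s_{i,i+1}$ commutes with $z_j$ for $j\ne i,i+1$, and $sz_i=z_{i+1}s-c\sum_lg_i^lg_{i+1}^{-l}$. It follows that $s$ commutes with $z_i+z_{i+1}$ and $z_iz_{i+1}$. So symmetric polynomials in the $z_i$ commute with $W$, and we take $g=\prod_i(1-z_i^{p-1})$.

Modulo $I$, the element $g^2-g$ lies in $S_+\dd$. Hence $g^2-g$ and $g^p-g$ are topologically nilpotent. The sequence $g^{p^r}$ therefore converges to an idempotent $\varepsilon$, and $\bar\varepsilon\in\widehat\dd$ lifts $\varepsilon_0$.

The surjection $k[V]\to T$ has a graded $W$-equivariant section $f\mapsto\tilde f$. For $p\nmid|W|$ this is Maschke's theorem, and for $G(m,1,n)$ one uses the monomials with exponents less than $p$. The map $T\otimes\hS\to\widehat\dd\bar\varepsilon$, $f\otimes u\mapsto\tilde fu\bar\varepsilon$, is an equivariant map of free $\hS$-modules. It is bijective modulo $S_+$, hence bijective.
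\end{proof}

\subsection{Two modules}\label{ss:double}
Define the $\hH_t$-modules
\[
M_0=\hH_0\otimes_{kW}k,\qquad M_1=\hH_1\varepsilon\otimes_{kW}k.
\]
They are finite over $\hZ$. They are flat over $R$ by the PBW theorem, since $M_1$ is a direct summand of $\hH_1\otimes_{kW}k$. By Lemma \ref{ss:modules},
\[
M_0/IM_0=\hS,\qquad M_1/IM_1=T\otimes\hS,
\]
with $W$ acting diagonally on the second module. By Nakayama's lemma, the action on this module identifies $\widehat\dd$ with $\End_k(T)\otimes\hS$. It therefore identifies $\widehat\dd\rtimes W$ with $\End_k(T)\otimes(\hS\rtimes W)$. The following is a variant of the double centraliser theorem of \cite{EG}.

\begin{lem}
For $t=0,1$, the action map $\hH_t\to\End_{\hZ}(M_t)$ is an isomorphism.
\end{lem}

\begin{proof}
The group $W$ acts freely on $\Spec\hS$ outside codimension two. So $\hS\rtimes W=\End_{\hS^W}(\hS)$: both sides are reflexive $\hS^W$-modules, and they agree in codimension one. With $\delta$ as in \ref{ss:modular}, we have $Z[\delta^{-1}]=R\otimes S^W[\delta^{-1}]$. Hence $\hZ\to\hS^W$ becomes surjective on inverting $\delta$, and every $\hZ$-linear endomorphism of $\hS$ is $\hS^W$-linear. This shows that $\hH_t/I\hH_t=\End_{\hZ}(M_t/IM_t)$.

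Filter $\End_{\hZ}(M_t)$ by the submodules $\Hom_{\hZ}(M_t,I^rM_t)$. By flatness, the $r$th graded piece embeds in $I^r/I^{r+1}\otimes\End_{\hZ}(M_t/IM_t)$, and $I^r\hH_t/I^{r+1}\hH_t$ maps isomorphically onto this space. So the action map is an isomorphism on associated graded modules. As $\hH_t$ is complete and the filtration is separated, it is an isomorphism.
\end{proof}

\subsection{A Morita equivalence in rank one}\label{ss:morita}
In this subsection only, we return to the setting of \ref{ss:rankone} and write $\H_1$, $\H_0$, $Z$ for the rank one algebras and their centre.

\begin{lem}
Let $Z'$ be a complete local $Z$-algebra, with residue field $F$, whose maximal ideal contains $X$, $Y$, $\Theta$ and all the $\kappa_j$. There is a $Z'$-linear Morita equivalence between $\H_1\otimes_ZZ'$ and $\H_0\otimes_ZZ'$. It sends $F[x]/(x^p)$ to the module $F$ on which $W$ acts trivially and $x^p$, $D'$ act by zero.
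\end{lem}

\begin{proof}
Let $\widetilde Z$ be obtained from $Z[\vartheta]/(\vartheta^p-\vartheta-\Theta)$ by inverting $\vartheta+i+m\kappa_j$ for all $i\in\F_p^\times$ and all $j$. By Hensel's lemma, $Z\to Z'$ extends to $\widetilde Z$, with $\vartheta$ mapping into the maximal ideal. As $\widetilde Z$ is flat over $Z$, both algebras $\tH_t=\H_t\otimes_Z\widetilde Z$ embed in $Q_1(W)\otimes_Z\widetilde Z$.

We have $(\theta-\vartheta)^p=\theta-\vartheta$. So $1=\sum_{i\in\F_p}\eta_i$, where the orthogonal idempotents $\eta_i$ are polynomials in $\theta-\vartheta$ and satisfy $\theta\eta_i=(\vartheta+i)\eta_i$. They commute with $\tH_0$. Moreover $x\eta_i=\eta_{i+1}x$ and $D\eta_i=\eta_{i-1}D$. Hence
\[
x\eta_{i-1}D=xD\eta_i=(\vartheta+i+a)\eta_i.
\]
For $i\neq0$ the factor $\vartheta+i+a$ is a unit of $\widetilde ZW$. It follows that $\eta_0$ is full in $\tH_1$.

By the description of the graded components in \ref{ss:rankone}, the algebra $\eta_0\tH_1\eta_0$ is generated by $\widetilde ZW\eta_0$, $x^p\eta_0$ and $D^p\eta_0$. By \eqref{eq:powers},
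\[
x^pD^p\eta_0=\prod_{i=0}^{p-1}\bigl(\vartheta-i+\sigma^i(a)\bigr)\,\eta_0,\qquad
x^pD'=\prod_{i=0}^{p-1}(\vartheta-i+a).
\]
The factors with $i=0$ agree, and the others are units. Thus $D^p\eta_0=D'\gamma\eta_0$ for a unit $\gamma$ of $\widetilde ZW$. So $h\mapsto h\eta_0$ is a homomorphism from $\tH_0$ onto $\eta_0\tH_1\eta_0$.

Suppose that $h\eta_0=0$, and write $h=\sum_wh_ww$ with $h_w\in(R\otimes K_0S)\otimes_Z\widetilde Z$. Then $h_w\eta_0=0$ for each $w$. Conjugating by powers of $x$ gives $h_w\eta_i=0$ for all $i$, so $h=0$. Hence $\tH_0\cong\eta_0\tH_1\eta_0$. Base change to $Z'$ gives the equivalence. Finally, $\eta_0$ acts on $F[x]/(x^p)$ as the projection onto the constants.
\end{proof}

\subsection{Comparison in codimension two}\label{ss:codim2}
We return to the notation of \ref{ss:modules}. Let $\mf q\supset I$ be a prime ideal of $\hZ$ with $\dim\hZ/\mf q\ge2n-2$. Choose a flat local homomorphism from $\hZ_{\mf q}$ to a complete noetherian local ring $Z'$ with algebraically closed residue field $F$ \cite[$0_{\mathrm{III}}$, 10.3.1]{EGA}. Put $\H'_t=\hH_t\otimes_{\hZ}Z'$ and $M'_t=M_t\otimes_{\hZ}Z'$.

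\begin{prop}
As a $Z'$-module, $M_1'$ is a direct summand of a finite direct sum of copies of $M_0'$.
\end{prop}

\begin{proof}
Let $\zeta:\hS\to F$ be a homomorphism of $\hZ$-algebras. One exists because $M_0$ is a faithful $\hZ$-module and $\mf q\supset I$. Its kernel has height at most two. If $1\ne w\in W$ fixes $\zeta$, this kernel contains $(w-1)(V_0^*\oplus V_0)$, so $w$ is a pseudo-reflection. There are thus two possibilities for the stabiliser $W_\zeta$. Either it is trivial, or it is some $W_H$ and $\ker\zeta=(x^p,\partial^p)$, where $x=\alpha_H$ and $\partial$ is the derivative along $\ell_H$ with $\partial(x)=1$.

Let $E_0$ be the quotient of $\hS\otimes_{\hZ}F$ consisting of the functions on the orbit of $\zeta$, and put $E_1=T\otimes E_0$. Then $E_t$ is a simple quotient of the $\H'_t$-module $M'_t$. We claim that $M'_t$ is its projective cover.

For every choice of $\zeta$, the order of $W_\zeta$ is prime to $p$. So $\hS_{\mf q}$ contains an element of $W$-trace one, and is therefore a projective $\hS_{\mf q}\rtimes W$-module. Hence $M'_t/IM'_t$ is projective over $\H'_t/I\H'_t$. Lift it to a projective $\H'_t$-module. This lift surjects onto $M'_t$. The kernel vanishes modulo $I$, since $M'_t$ is flat over $R$, so it is zero. Thus $M'_t$ is projective. By Lemma \ref{ss:double}, its endomorphism ring is the centre $Z'$ of $\H'_t$, so it is indecomposable. This proves the claim.

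It now suffices to find a $Z'$-linear Morita equivalence $\Phi$ from $\H'_1$ to $\H'_0$ with $\Phi(E_1)\cong E_0$. Indeed, we then have $\Phi(M'_1)\cong M'_0$, and
\[
M'_1=\Hom_{\H'_1}(\H'_1,M'_1)\cong\Hom_{\H'_0}(\Phi(\H'_1),M'_0),
\]
where $\Phi(\H'_1)$ is finitely generated and projective.

\emph{The case $W_\zeta=1$.} A closed point of $\Spec S$ with trivial stabiliser gives a simple $\H_t$-module of dimension $p^{tn}|W|$. By \ref{ss:facts}(2), the morphism $\Spec S\to\Spec Z$ sends the open set where $W$ acts freely into the Azumaya locus of $\H_t$. So $\H'_0$ and $\H'_1$ are Azumaya over $Z'$. They are therefore matrix algebras over $Z'$, each with a unique simple module, and $\Phi$ exists.

\emph{The case $W_\zeta=W_H$.} Apply \ref{ss:local} with $\mf p=(\alpha_H)$. The point $\zeta$ gives a homomorphism $A\to F$. As $A$ is formally \'etale over $k[V_0]^W$, this lifts to a homomorphism $A\to Z'$ of $k[V_0]^W$-algebras. By Lemma \ref{ss:local}(3), $Z'$ becomes an algebra over the common centre $Z(W_H)$ of $\H_0(W_H)$ and $\H_1(W_H)$, in a way that does not depend on $t$. The induced map $Z(W_H)\to F$ is reduction modulo $I$ followed by $\zeta$. By Lemma \ref{ss:local}(2), the idempotent $\mathbf f$ gives a Morita equivalence between $\H'_t$ and
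\[
\B'_t=\H_t(W_H)\otimes_{Z(W_H)}Z'.
\]
By \eqref{eq:f}, $\mathbf fE_0$ is the one-dimensional module $F_\zeta$ on which $S$ acts by $\zeta$ and $W_H$ acts trivially. Likewise $\mathbf fE_1=T\otimes F_\zeta$.

The algebra $\H_1(W_H)$ is the tensor product of the Weyl algebra of $H$ and the rank one algebra of $\ell_H$. The first factor becomes a matrix algebra over $Z'$; let $E$ be its simple module. So Lemma \ref{ss:morita} gives a $Z'$-linear Morita equivalence between $\B'_1$ and $\B'_0$ which sends $E\otimes_FF[x]/(x^p)$ to $F_\zeta$.

It remains to see that $E\otimes_FF[x]/(x^p)\cong T\otimes F_\zeta$. Both are simple $F\otimes\dd$-modules with central character $\zeta$. By Schur's lemma, as $\B'_1$-modules they differ by a twist by a character $\chi$ of $W_H$. Both restrict to the $W_H$-module $F\otimes T$, so $T\cong T\otimes\chi$ as $W_H$-modules. The Brauer character of $T$ at a non-trivial element of $W_H$ is $p^{n-1}(1-\xi^p)/(1-\xi)$, where $\xi\ne1$ is a complex root of unity of order prime to $p$. This is non-zero, so $\chi$ is trivial. The composite of the three equivalences is the required $\Phi$.
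\end{proof}

\subsection{Lifting}\label{ss:lift}
We now pass from codimension two to all of $\Spec\hZ$.

\begin{prop}
The identity map of $T\otimes\hS$ lifts to a $\hZ$-linear map $\phi:T\otimes M_0\to M_1$. Every such lift is an isomorphism.
\end{prop}

\begin{proof}
Put $N=\Hom_{\hZ}(T\otimes M_0,M_1)$ and
\[
\overline N=\End_{\hZ}(T\otimes\hS)=\End_k(T)\otimes(\hS\rtimes W).
\]
As a $\hZ$-module, $\overline N$ is a direct sum of copies of $\hS$. Let $\mc Y\subset\Spec\hZ/I\hZ$ be the set of primes at which both of the following hold: the coordinates on $\mc C$ form a regular sequence on $N$, and the natural map $N/IN\to\overline N$ is bijective. These conditions amount to the vanishing of certain finitely generated modules, so $\mc Y$ is open.

By Lemma \ref{ss:double}, the analogous conditions hold everywhere if $M_1$ is replaced by $M_0$. They pass to finite direct sums and to direct summands, and they can be checked after a faithfully flat base change. Proposition \ref{ss:codim2} therefore shows that the complement of $\mc Y$ has dimension at most $2n-3$. Since $\hS$ is Cohen--Macaulay of dimension $2n$, we obtain
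\begin{equation}\label{eq:vanish}
H^0(\mc Y,\hS)=\hS,\qquad H^1(\mc Y,\hS)=0.
\end{equation}

On $\mc Y$ we have $I^rN/I^{r+1}N\cong I^r/I^{r+1}\otimes\overline N$. By \eqref{eq:vanish}, each map
\[
H^0(\mc Y,N/I^{r+1}N)\to H^0(\mc Y,N/I^rN)
\]
is surjective. So the identity, an element of $\overline N=H^0(\mc Y,N/IN)$, lifts to a compatible system of sections. These define compatible morphisms of sheaves $T\otimes M_0/I^rM_0\to M_1/I^rM_1$ on $\mc Y$. The modules on both sides are iterated extensions of copies of $\hS$. By \eqref{eq:vanish}, they equal their modules of sections over $\mc Y$. Taking sections and passing to the inverse limit gives $\phi$.

By flatness over $R$, any lift induces an isomorphism of the $I$-adic associated graded modules. By completeness it is an isomorphism.
\end{proof}

\subsection{The restricted algebra}
We can now prove the remaining results of the introduction.

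\begin{proof}[Proof of Theorem \ref{i:matrix}]
The graded algebras $\rH_1=\H_1/P_+\H_1$ and $\End_k(T)\otimes\rH_0$ are free of finite rank over $R$. Choose an integer $d$, prime to $p$, such that all their degrees have absolute value less than $d/2$. Choose also a decomposition $1=\sum\iota$ into orthogonal primitive idempotents of $kW$.

Take $\phi$ as in Proposition \ref{ss:lift}, and let $W$ act diagonally on $T\otimes M_0$. Average $\phi$ over the group $\mu_d\subset k^\times$ of $d$th roots of unity, and then replace it by $\sum_\iota\iota\phi\iota$. The result still lifts the identity, so it is an isomorphism. It commutes with $\mu_d$ and with each $\iota$. By Lemma \ref{ss:double}, conjugation by $\phi$ gives an isomorphism of $\hZ$-algebras
\[
\hH_1\cong\End_k(T)\otimes\hH_0.
\]
The two embeddings of $P$ agree by Theorem \ref{ss:centre}. Reduction modulo $P_+$ therefore gives an isomorphism
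\[
\widehat R\otimes_R\rH_1\cong\widehat R\otimes_R\bigl(\End_k(T)\otimes\rH_0\bigr),
\]
where $\widehat R$ is the $I$-adic completion of $R$. It is $\mu_d$-equivariant, and hence graded by the choice of $d$. It sends each $\iota$ to its image under the diagonal map $w\mapsto w\otimes w$.

Graded algebra isomorphisms with this last property are parametrised by a scheme of finite type over $\mc C$. We have found an $\widehat R$-point of this scheme. So its image in $\Spec R$ is a constructible set containing every generisation of $0$. Such a set contains an open neighbourhood $U$ of $0$. For each closed point $a\in U$ the fibre has a $k$-point, which is the required isomorphism.

Use this isomorphism to regard $T\otimes L_{0,\wp(a)}(\lambda)$ as a simple graded $\rH_{1,a}$-module $L$. The composition multiplicities of a $kW$-module are the ranks of the idempotents $\iota$ on it. Hence $\ch L=\ch T\cdot\ch L_{0,\wp(a)}(\lambda)$. In particular, the lowest component of $L$ is $\lambda$, in degree zero. So $L\cong L_{1,a}(\lambda)$.
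\end{proof}

\begin{proof}[Proof of Corollary \ref{i:matrix}]
Apply the theorem to $S_n=G(1,1,n)$ acting on $V=k^n$, with $\lambda$ trivial. This representation is defined over $\F_p$, so $V^{(1)}\cong V$. For generic $a$ we have $a\in U$ and $\wp(a)\ne0$. At $t=0$, all non-zero parameters give the same Hilbert series, by rescaling $y$.

Since $p\nmid n$, the space $V$ is the sum of the reflection representation and a trivial line. The line multiplies the Hilbert series of the simple module by $[p]_q$ at $t=1$, and leaves it unchanged at $t=0$. So the theorem gives $[p]_q\,h_1(q)=[p]_q^{\,n}\,h_0(q^p)$. If $p\mid n-1$, then $h_0(q)=[p]_q\,(1+(n-2)q+q^2)$ by \cite[\S2]{CK}, and the second formula follows.
\end{proof}

\end{document}
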